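\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SN}{SN}
\DeclareMathOperator{\SEP}{SEP}
\DeclareMathOperator{\PPT}{PPT}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Equivariant families of edge states and application to the decomposability of $2$-positive maps from $M_3$ to $M_4$}
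\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study continuous families of entangled states with positive partial transpose (PPT) on $\C^2\otimes\C^4$. Such families appear when a linear map is made unitarily equivariant as in \cite{BCS}. We characterize the kernels of the edge states of this system in terms of the spin $3/2$ representation, and deduce a constraint on the Chern classes of any such family. As an application, we prove that every PPT state on $\C^3\otimes\C^4$ has Schmidt number at most two. Equivalently, every $2$-positive map from $M_3(\C)$ to $M_4(\C)$ is decomposable. This answers in the negative a question of Yang, Leung and Tang. The bound holds more generally for all one-copy undistillable states.
\end{abstract}

\section{Introduction}

Partial transposition provides the simplest test for entanglement \cite{Peres,HHH}. It is conclusive on $\C^2\otimes\C^2$ and $\C^2\otimes\C^3$ \cite{Wor,HHH}, while every larger system carries entangled states that pass it \cite{Hor}. A basic problem is to decide how entangled these PPT states can be, as measured by the Schmidt number \cite{TH}. By duality, a PPT state of Schmidt number larger than $k$ exists exactly when some $k$-positive map is indecomposable.

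In high dimension, the Schmidt number of a PPT state can be large. Linear growth was obtained in \cite{HLLM}, and Johnston and Lovitz \cite{JL} recently reached $n-O(\sqrt n)$ on $\C^n\otimes\C^n$. Krebs and Gachechiladze \cite{KG} found PPT states of Schmidt number three on $\C^5\otimes\C^5$ and $\C^4\otimes\C^{12}$.

Upper bounds have been harder to obtain. Sanpera, Bru\ss{} and Lewenstein \cite{SBL} conjectured that PPT states on $\C^3\otimes\C^3$ have Schmidt number at most two. This was proved by Yang, Leung and Tang \cite{YLT}, and independently by Choi. The paper \cite{YLT} ends by asking whether there is an indecomposable $2$-positive map from $M_3(\C)$ to $M_4(\C)$, and its authors expected that there is one. Chen, Yang and Tang \cite[Conjecture 35(ii)]{CYT} conjectured the existence of a corresponding state on $\C^3\otimes\C^4$. Very recently, Lee \cite{Lee} showed that PPT states on $\C^4\otimes\C^4$ have Schmidt number at most three.

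The goal of this article is to settle the $3\times4$ case. Theorem \ref{main} states that \emph{every PPT state on $\C^3\otimes\C^4$ has Schmidt number at most two}. Hence the map asked for in \cite{YLT} does not exist, and the $3\times 4$ case of the conjecture in \cite{CYT} is false. The bounds of \cite{YLT} and \cite{Lee} both follow from this theorem.

As in \cite{YLT,CYT,Lee}, we look for a plane $V$ in the first factor such that the compression of the state to $V$ is separable. For two qutrits, any plane works. For two ququarts, Lee chooses the plane so that the off-diagonal blocks have a common kernel vector, which leads back to $\C^2\otimes\C^3$. In our case, the compressions live on $\C^2\otimes\C^4$ and may be entangled, and the plane depends on only two complex parameters.

These compressions are related to a construction of Bardet, Collins and Sapra \cite{BCS}. They replace a map $\phi$ by the equivariant map $X\mapsto(\phi(U^*XU))_U$, whose $k$-positivity is read on a single block of its Choi matrix \cite{COS}. For $k=2$, this block contains all the compressions at once. In \cite{BCS}, the dependence on $U$ is then truncated by the Peter--Weyl theorem. We regard the family of compressions as a continuous section of a homogeneous bundle over the projective plane, and we show that this bundle is too twisted for the section to be entangled everywhere.

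More precisely, we have two objectives. The first is to describe the edge states on $\C^2\otimes\C^4$. We show that each of them identifies $\C^4$ with $\Sym^3\C^2$ in one or two ways, and that the two ways, when both exist, are related by a conjugation. The second is to turn this description into a constraint on Chern classes, which is Theorem \ref{obstruction}. The argument depends on the dimension four, and we make no claim about $\C^3\otimes\C^5$.

The article is organized as follows. Section \ref{s:def} introduces families of states and reduces their study to edge states. These are characterized in Section \ref{s:edge}. Section \ref{s:top} contains the topological constraint, and Section \ref{s:app} its application to entanglement detection.

\section{Equivariant families: definitions and examples}\label{s:def}

\subsection{Notations, definitions and first examples}

Inner products are antilinear in the first variable. A \emph{state} is a nonzero positive semi-definite operator; we do not normalize traces. Its Schmidt number $\SN(\rho)$ is the least $k$ such that $\rho=\sum_l\psi_l\psi_l^*$ with all $\psi_l$ of Schmidt rank at most $k$. We write $\SEP\subset\PPT$ for the closed convex cones of separable operators and of positive operators with positive partial transpose. We will use the fact that
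\begin{equation}\label{wor}
\SEP=\PPT\quad\text{on }\C^2\otimes\C^m\text{ for }m\le3\qquad\text{\cite{Wor,HHH}.}
\end{equation}

In Sections \ref{s:def} to \ref{s:top}, $V$ and $H$ are Hilbert spaces of dimensions $2$ and $4$. Given an orthonormal basis $(e_0,e_1)$ of $V$, we set
\[J(z_0e_0+z_1e_1)=-\bar z_1e_0+\bar z_0e_1 .\]
This operator is antiunitary, $J^2=-1$, and a change of basis only multiplies it by a phase.

The transposition depends on a basis, so we replace it by the unitarily equivariant map $r(X)=\Tr(X)1-X$ on $\End V$. This map is the transposition followed by a unitary conjugation, and $r(zz^*)=(Jz)(Jz)^*$. For $\delta\in\End(V\otimes H)$, we put $\wt\delta=(r\otimes\mathrm{id})(\delta)$. In block form,
\[
\delta=\begin{pmatrix}\delta_{00}&\delta_{01}\\ \delta_{10}&\delta_{11}\end{pmatrix},\qquad
\wt\delta=\begin{pmatrix}\delta_{11}&-\delta_{01}\\ -\delta_{10}&\delta_{00}\end{pmatrix}.
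\]
Thus $\delta\in\PPT$ if and only if $\delta\ge0$ and $\wt\delta\ge0$.

\begin{defn}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item A PPT state $\delta$ on $V\otimes H$ is an \emph{edge state} \cite{LKCH} if there are no nonzero $z\in V$ and $v\in H$ with
\begin{equation}\label{range}
z\otimes v\in\ran\delta\qquad\text{and}\qquad Jz\otimes v\in\ran\wt\delta .
\end{equation}
\item Let $\Vc$ and $\Hc$ be Hermitian vector bundles of ranks $2$ and $4$ over a compact Hausdorff space $X$. A \emph{family} of operators is a continuous section of $\End(\Vc\otimes\Hc)$.
\end{enumerate}
\end{defn}

An edge state is entangled, since every term of a separable decomposition satisfies \eqref{range}. If $\delta$ is an edge state, so is $\wt\delta$.

\begin{example}\label{ex}\normalfont
Let $\phi:M_3(\C)\to M_4(\C)$ have Choi matrix $\rho=[\phi(e_{ij})]$, and let $\Phi(X)=(\phi(U^*XU))_U$ be the equivariant map of \cite{BCS}. The block that governs its $2$-positivity is the function
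\[U\longmapsto[\phi(U^*e_{ij}U)]_{i,j=1}^2 .\]
Its value at $U$ is the matrix of the \emph{compression}
\[\rho_V=(P_V\otimes1)\,\rho\,(P_V\otimes1)\in\End(V\otimes\C^4),\]
where $V$ is spanned by the first two rows of $U$ and $P_V$ is the orthogonal projection onto $V$. So the block defines a family $(\rho_V)_V$ over the Grassmannian $X\simeq\C\PP^2$ of planes in $\C^3$. Here $\Vc$ is the tautological bundle and $\Hc$ is trivial.
\end{example}

\subsection{Properties of equivariant families}

The first lemma explains our interest in compressions. It is a form of the reduction used in \cite{YLT,CYT,Lee}.

\begin{lemma}\label{compress}
Let $\rho$ be a state on $\C^n\otimes\C^m$. If $\rho_V\in\SEP$ for some plane $V\subset\C^n$, then $\SN(\rho)\le n-1$.
\end{lemma}
\begin{proof}
Write $\rho=AA^*$ and $\rho_V=BB^*$, where the columns of $B$ are product vectors. After adding zero columns, $A$ and $B$ have the same size. Then $B=(P_V\otimes1)AW$ for some unitary $W$. Each column of $AW$ is the sum of a product vector and a vector of $V^\perp\otimes\C^m$, so its Schmidt rank is at most $n-1$. Since $\rho=(AW)(AW)^*$, the claim follows.
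\end{proof}

Next we attach an edge state to each entangled PPT state, without making any choice. For a closed convex cone $\mathcal C$ of Hermitian operators, let $\pi_{\mathcal C}$ be the nearest point map for the Hilbert--Schmidt norm. It is continuous and satisfies
\begin{equation}\label{moreau}
\langle y-\pi_{\mathcal C}(y),\pi_{\mathcal C}(y)\rangle=0,\qquad
\langle y-\pi_{\mathcal C}(y),\sigma\rangle\le0\quad\text{for all }\sigma\in\mathcal C .
\end{equation}

\begin{lemma}\label{retract}
If $\rho$ is an entangled PPT state on $V\otimes H$, then
$\delta=\pi_{\PPT}\big(\rho-\pi_{\SEP}(\rho)\big)$
is an edge state. Consequently, if $\Vc\otimes\Hc$ carries a family of entangled PPT states, it carries a family of edge states.
\end{lemma}
\begin{proof}
Put $y=\rho-\pi_{\SEP}(\rho)\ne0$. By \eqref{moreau}, $\langle y,\sigma\rangle\le0$ for separable $\sigma$, and $\langle y,\rho\rangle=\|y\|^2>0$. As $\rho\in\PPT$, the last inequality and \eqref{moreau} show that $\delta\neq0$.

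Suppose that nonzero $z,v$ satisfy \eqref{range}, and let $\sigma=zz^*\otimes vv^*$. Then $\delta-\varepsilon\sigma\in\PPT$ for small $\varepsilon>0$, so \eqref{moreau} gives $\langle y-\delta,\sigma\rangle\ge0$. Hence $\langle y,\sigma\rangle\ge\langle\delta,\sigma\rangle>0$, a contradiction.

Finally, conjugation by a local unitary is an isometry that preserves both cones. So $\rho\mapsto\delta$ is equivariant as well as continuous, and it maps families to families.
\end{proof}

\section{Characterization of edge states}\label{s:edge}

\subsection{Characterization in terms of their kernels}

We begin with a known fact \cite{KCKL}, and include its short proof.

\begin{lemma}\label{noproduct}
The kernel of an edge state $\delta$ on $V\otimes H$ contains no nonzero product vector. In particular, $\dim\ker\delta\le3$.
\end{lemma}
\begin{proof}
Suppose that $\delta(e_0\otimes u)=0$ with $u\ne0$, for a suitable basis of $V$. Then $\delta_{00}u=\delta_{10}u=0$. The positive operator $\wt\delta$ has expectation zero in $e_1\otimes u$, so it annihilates this vector, and $\delta_{01}u=0$. With $v=\delta_{11}u$, we get
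\[\delta(e_1\otimes u)=e_1\otimes v,\qquad\wt\delta(e_0\otimes u)=e_0\otimes v .\]
The edge property forces $v=0$. So $\delta$ is supported on $V\otimes u^\perp$, and it is separable by \eqref{wor}. This is a contradiction.

For the last claim, let $K\subset V\otimes H$ have dimension four. The determinant of $z^*\otimes1:K\to H$ is a homogeneous quartic in $\bar z$, so it vanishes at some $z\neq0$. Then $K$ contains a nonzero vector $Jz\otimes u$.
\end{proof}

For an edge state, $\delta_{00}$ is therefore positive definite. The substitution $\delta\mapsto(1\otimes g)\delta(1\otimes g^*)$, with $g$ invertible, preserves the edge property and the dimensions of both kernels. It allows us to assume that $\delta_{00}=1$. In this \emph{normal form}, we put
\[T=\delta_{01},\qquad\Sigma=\delta_{11}-T^*T,\qquad\Sigma'=\delta_{11}-TT^*,\qquad E=\ker\Sigma,\qquad E'=\ker\Sigma'.\]
By taking Schur complements, the PPT property means that $\Sigma\ge0$ and $\Sigma'\ge0$. Moreover,
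\begin{equation}\label{D}
D:=T^*T-TT^*=\Sigma'-\Sigma .
\end{equation}
The kernel of $\delta$ consists of the vectors $-e_0\otimes Tu+e_1\otimes u$ with $u\in E$. The kernel of $\wt\delta$ consists of the vectors $e_0\otimes u'+e_1\otimes T^*u'$ with $u'\in E'$. It follows that
\begin{equation}\label{perp}
\begin{aligned}
z\otimes v\in\ran\delta&\iff v\perp(\bar z_0T-\bar z_1)E,\\
Jz\otimes v\in\ran\wt\delta&\iff v\perp(z_0T^*-z_1)E'.
\end{aligned}
\end{equation}

\begin{theorem}\label{ranks}
If $\delta$ is an edge state on $V\otimes H$, then $\dim\ker\delta=3$ or $\dim\ker\wt\delta=3$.
\end{theorem}

If $\dim E+\dim E'\le3$, the conditions \eqref{perp} have a solution $v\ne0$ for every $z$. In view of Lemma \ref{noproduct}, it only remains to exclude $\dim E=\dim E'=2$. This is the case of bi-rank $(6,6)$; see \cite{Kye} for a survey of bi-ranks. We know of no published proof, so we give one.

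\subsection{Proof of Theorem \ref{ranks}}

The proof rests on an idea going back to Hermite: a pair of non-real conjugate solutions of a real system contributes an isotropic vector to the associated form. Blekherman \cite{Ble} uses the same principle for sums of squares.

Suppose that $\delta$ is an edge state in normal form, with $\dim E=\dim E'=2$. For $a,b\in\C^2$, define
\[M(a,b):E\oplus E'\to H,\qquad(u,u')\mapsto(a_0T-a_1)u+(b_0T^*-b_1)u'.\]
We fix bases of $E$ and $E'$ and an orthonormal basis of $H$, and view $M$ as a $4\times4$ matrix. For a matrix-valued function $F$, let $F^\dagger(a,b)=F(\bar b,\bar a)^*$. Both $P=\det M$ and $P^\dagger=\det M^\dagger$ are forms of bidegree $(2,2)$. Their zero sets in $\PP^1\times\PP^1$ are exchanged by the involution $\tau(a,b)=(\bar b,\bar a)$. By \eqref{perp}, the edge property says that
\begin{equation}\label{nozero}
P(\bar z,z)\neq0\quad\text{for all }z\ne0,
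\end{equation}
that is, $P$ vanishes at no fixed point of $\tau$.

\medskip\noindent\emph{Step 1: we may assume that the curves $P=0$ and $P^\dagger=0$ meet transversally.}
Taking $z_0=0$ in \eqref{nozero} gives $H=E\oplus E'$. By \eqref{D}, the form $D$ is positive definite on $E$ and negative definite on $E'$, and these two spaces are $D$-orthogonal. Hence $D$ is invertible and $E'=D^{-1}(E^\perp)$.

Now perturb the pair $(T,E)$ slightly, and define $D$ and $E'$ by the same formulas. The sign conditions and \eqref{nozero} persist. Let $\Pi,\Pi'$ be the projections associated with $H=E\oplus E'$, and set
\[\Sigma'=\Pi^*D\Pi,\qquad\Sigma=-\Pi'^*D\Pi',\qquad\delta_{11}=T^*T+\Sigma=TT^*+\Sigma'.\]
Then $\Sigma$ and $\Sigma'$ are positive, with kernels $E$ and $E'$. So every nearby pair $(T,E)$ comes from an edge state of the same kind.

To see that transversality is generic, let $E$ be spanned by the first two columns of an invertible matrix $R$. Then $E'$ is spanned by the last two columns of $D^{-1}(R^*)^{-1}$. In these bases, the coefficients of $P$ and $P^\dagger$ are rational functions of the real and imaginary parts of $T$ and $R$. Pairs of forms that fail to meet transversally form a Zariski closed set. It is therefore enough to find one pair $(T,R)$ with $D$ invertible and a transversal intersection; no sign condition is required of it. Take
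\[T=\begin{pmatrix}0&1\\0&1\end{pmatrix}\oplus\begin{pmatrix}2&1\\0&3\end{pmatrix},\qquad R=1 .\]
Then $D$ is invertible and block diagonal, and $E,E'$ are the two summands. In the chart $a_0=b_0=1$, up to nonzero constants,
\[P=a_1(a_1-1)(b_1-2)(b_1-3),\qquad P^\dagger=b_1(b_1-1)(a_1-2)(a_1-3).\]
These curves meet transversally in eight points. This completes Step 1.

By B\'ezout's theorem on $\PP^1\times\PP^1$, the set $\Gamma=\{P=P^\dagger=0\}$ now consists of eight points. By \eqref{nozero}, $\tau$ acts freely on it. We choose four points $\Gamma_+$ with $\Gamma=\Gamma_+\cup\tau\Gamma_+$.

\medskip\noindent\emph{Step 2: a functional attached to $\delta$.}
For a matrix form $F=\sum_{i,j}a_ib_jF_{ij}$ of bidegree $(1,1)$, let
\[L(F)=\sum_{i,j}\Tr(\delta_{ji}F_{ij}).\]
Then $L(F^\dagger)=\overline{L(F)}$. We identify $\xi=e_0\otimes\xi_0+e_1\otimes\xi_1\in V\otimes H$ with the column $a_0\xi_0+a_1\xi_1$, so that
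\begin{equation}\label{Lxi}
L(\xi\xi^\dagger)=\langle\xi,\delta\xi\rangle .
\end{equation}
Call a $4\times4$ matrix $G$ \emph{admissible} if its first two rows are linear forms in $b$ and its last two rows are linear forms in $a$. We claim that
\begin{equation}\label{LMG}
L(MG)=0\quad\text{for all admissible }G.
\end{equation}
Indeed, $MG$ is a sum of terms $b_j(a_0T-a_1)u\eta^*$ and $a_i(b_0T^*-b_1)u'\eta^*$, with $u\in E$, $u'\in E'$ and $\eta\in H$. The values of $L$ on these terms are
\[\langle\eta,(\delta_{j0}T-\delta_{j1})u\rangle\qquad\text{and}\qquad\langle\eta,(\delta_{0i}T^*-\delta_{1i})u'\rangle .\]
They vanish because $\Sigma u=0$ and $\Sigma'u'=0$.

\medskip\noindent\emph{Step 3: from local to global.}
Let $\Oc(i,j)$ be the usual line bundles on $\PP^1\times\PP^1$. Let $\mathcal I\subset M_4(\C)\otimes\Oc(1,1)$ be the subsheaf of holomorphic germs of the form $MG_1+G_2M^\dagger$. We claim that $L$ vanishes on the global sections of $\mathcal I$.

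Put $\Gc=\Oc(-1,0)^2\oplus\Oc(0,-1)^2$ and $\Gc'=\Oc(0,-1)^2\oplus\Oc(-1,0)^2$. The maps $N\mapsto(NM^\dagger,-MN)$ and $(G_1,G_2)\mapsto MG_1+G_2M^\dagger$ give a sequence
\[0\to(\Gc\otimes\Gc')(1,1)\to\Gc(1,1)^4\oplus\Gc'(1,1)^4\to\mathcal I\to0 .\]
Only its exactness in the middle needs a proof. If $MG_1+G_2M^\dagger=0$, then $N=G_1(M^\dagger)^{-1}=-M^{-1}G_2$ is holomorphic outside the finite set $\Gamma$. It extends across $\Gamma$ by Hartogs' theorem, as required.

The sheaf on the left is a sum of copies of $\Oc(0,0)$, $\Oc(-1,1)$ and $\Oc(1,-1)$, so its $H^1$ vanishes by the K\"unneth formula. Every global section of $\mathcal I$ thus lifts to the middle term. In other words, it equals $MG_1+(MG_3)^\dagger$ with $G_1$ and $G_3$ admissible. The claim follows from \eqref{LMG}.

\medskip\noindent\emph{Step 4: isotropic vectors.}
At a point $p\in\Gamma$ we have $dP(p)\neq0$, so $M(p)$ has rank three. Requiring $\xi(p)\in\ran M(p)$ for all $p\in\Gamma_+$ therefore imposes four linear conditions on $\xi\in V\otimes H$. Let $\xi$ satisfy them. We show that $\xi\xi^\dagger$ is a section of $\mathcal I$.

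Outside $\Gamma$ this is clear, since $M$ or $M^\dagger$ is invertible. Near $p\in\Gamma_+$, holomorphic row and column operations turn $M$ into $\operatorname{diag}(1,1,1,P)$. The last coordinate of $\xi$ then vanishes at $p$, and $P,P^\dagger$ generate the maximal ideal at $p$. Hence $\xi=Mg+P^\dagger h$ for some germs of columns $g,h$, and
\[\xi\xi^\dagger=M(g\xi^\dagger)+\big(h\xi^\dagger\operatorname{adj}(M^\dagger)\big)M^\dagger .\]
Applying $\dagger$, which fixes $\xi\xi^\dagger$, gives an expression of the same type near $\tau p$.

By Step 3 and \eqref{Lxi}, we get $\langle\xi,\delta\xi\rangle=0$, so $\xi\in\ker\delta$. Thus $\dim\ker\delta\ge8-4=4$, whereas $\dim\ker\delta=2$. This contradiction proves Theorem \ref{ranks}.\qed

\subsection{Characterization of three-dimensional kernels}

We now show that an edge state of rank five determines a spin $3/2$ structure on $H$.

\begin{lemma}\label{cubic}
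Let $\delta$ be an edge state with $\dim\ker\delta=3$. Up to a scalar, there is a unique nonzero linear map $\varphi_\delta:\Sym^3V\to H$ such that
\[z\otimes\varphi_\delta(z^{\otimes3})\in\ran\delta\qquad\text{for all }z\in V.\]
It is an isomorphism. On the set of such states, it can locally be chosen to depend continuously on $\delta$.
\end{lemma}
\begin{proof}
Let $\kappa_1,\kappa_2,\kappa_3$ be a basis of $\ker\delta$. The equations $\langle\kappa_i,z\otimes v\rangle=0$ read $N(z)v=0$, where $N(z)$ is a $3\times4$ matrix linear in $z$. A linear relation between its rows would give a product vector $Jz\otimes u$ in $\ker\delta$. By Lemma \ref{noproduct}, $N(z)$ thus has rank three for all $z\ne0$.

The kernel of $N(z)$ is spanned by the vector of its signed maximal minors. This vector is a homogeneous cubic in $z$, so it equals $\varphi_\delta(z^{\otimes3})$ for a linear map $\varphi_\delta$. For any other solution, the ratio of the two cubics is a holomorphic function on $\PP(V)$, hence a constant. Since the rank of $\delta$ is fixed, the $\kappa_i$ can locally be chosen continuously, and so can $\varphi_\delta$.

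Finally, let $\ell$ be a linear form that vanishes on the image of $\varphi_\delta$. For each $z\neq0$, there is a unique row $c(z)$ with $\ell=c(z)N(z)$. The function $c$ is holomorphic on $V\setminus\{0\}$ and homogeneous of degree $-1$. By Hartogs' theorem it extends to the origin, so $c=0$ and $\ell=0$. Hence $\varphi_\delta$ is onto, and both spaces have dimension four.
\end{proof}

When both kernels have dimension three, we obtain two such structures. The next lemma compares them. We write $J_3$ for the restriction of $J^{\otimes3}$ to $\Sym^3V$.

\begin{lemma}\label{real}
Let $\delta$ be an edge state with $\dim\ker\delta=\dim\ker\wt\delta=3$. Then the square of the antilinear map $\varphi_{\wt\delta}\,J_3\,\varphi_\delta^{-1}$ is a multiple of the identity.
\end{lemma}
\begin{proof}
Passing to the normal form multiplies $\varphi_\delta$ and $\varphi_{\wt\delta}$ on the left by the same invertible operator. We may thus assume that $\delta_{00}=1$. Then $\Sigma=ss^*$ and $\Sigma'=s's'^*$ for some $s,s'\in H$. Write $T=A+iB$ with $A,B$ Hermitian. Equation \eqref{D} becomes
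\begin{equation}\label{comm}
2i(AB-BA)=s's'^*-ss^* .
\end{equation}

We construct an orthonormal eigenbasis of $A$ in which $B$ is real and $s'=\bar s$. Let $Q$ be the projection onto an eigenspace of $A$. Compressing \eqref{comm} by $Q$ gives $Qs'=e^{2i\theta}Qs$ for some real $\theta$.
\begin{itemize}
\item If $Qs=0$, take any orthonormal eigenbasis of $QBQ$ in $\ran Q$.
\item If $Qs\ne0$, take $f_1=e^{i\theta}Qs/\|Qs\|$. Complete it by an orthonormal eigenbasis $(f_j)_{j\ge2}$ of the compression of $B$ to $\ran Q\cap f_1^\perp$, with phases chosen so that each $\langle f_1,Bf_j\rangle$ is real.
\end{itemize}
In the resulting basis of $H$, we have $s'_j=\bar s_j$, and $B$ is real within each eigenspace of $A$. For two distinct eigenvalues $\lambda_j\ne\lambda_k$ of $A$, equation \eqref{comm} gives
\[2i(\lambda_j-\lambda_k)B_{jk}=\bar s_js_k-s_j\bar s_k .\]
The right-hand side is purely imaginary, so $B_{jk}$ is real as well.

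Let $C$ be complex conjugation in this basis. Then $CTC=T^*$ and $CE=E'$. By \eqref{perp}, $z\otimes v\in\ran\delta$ if and only if $Jz\otimes Cv\in\ran\wt\delta$. Hence the linear map $C\varphi_\delta J_3^{-1}$ has the defining property of $\varphi_{\wt\delta}$. By uniqueness, $\varphi_{\wt\delta}J_3\varphi_\delta^{-1}=\mu C$ for a scalar $\mu$, and $(\mu C)^2=|\mu|^2$.
\end{proof}

\section{Topology of families of entangled PPT states}\label{s:top}

We now glue the isomorphisms of Lemma \ref{cubic} along a family. We use the following standard fact \cite[Lemma 1.4.6]{Ati}. Suppose that a compact space is the union of two closed sets, and that a bundle is obtained by gluing a bundle on each of them along the intersection. Then its isomorphism class depends only on the homotopy class of the gluing isomorphism.

\begin{theorem}\label{obstruction}
Let $\Vc$ and $\Hc$ be Hermitian bundles of ranks $2$ and $4$ over a compact Hausdorff space $X$. If $\Vc\otimes\Hc$ carries a family of entangled PPT states, then
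\[\End(\Sym^3\Vc)^{\oplus2}\simeq\End(\Hc)^{\oplus2}\]
as complex vector bundles. In particular, in $H^4(X;\mathbb Q)$,
\begin{equation}\label{chern}
20\,\big(c_1(\Vc)^2-4c_2(\Vc)\big)=\ch_2(\End\Hc).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{retract}, there is a family $(\delta_x)_{x\in X}$ of edge states. Let
\[X_1=\{x\,;\,\dim\ker\delta_x=3\},\qquad X_2=\{x\,;\,\dim\ker\wt\delta_x=3\}.\]
The dimension of a kernel is upper semi-continuous, and here it never exceeds three. So $X_1$ and $X_2$ are closed. They cover $X$ by Theorem \ref{ranks}.

Put $\Ec=\End(\Sym^3\Vc)$ and $\Fc=\End\Hc$. For an invertible linear or antilinear map $f$, let $\Ad f$ be the map $Y\mapsto fYf^{-1}$. It does not change when $f$ is multiplied by a nonzero scalar. Lemma \ref{cubic} therefore provides bundle isomorphisms
\[\alpha=\Ad\varphi_{\delta}:\Ec|_{X_1}\to\Fc|_{X_1},\qquad\beta=\Ad\varphi_{\wt\delta}:\Ec|_{X_2}\to\Fc|_{X_2}.\]
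Over all of $X$, we have the antilinear involutions $\jmath=\Ad J_3$ of $\Ec$ and $\kappa:Y\mapsto Y^*$ of $\Fc$. They give two more linear isomorphisms: $\alpha'=\kappa\alpha\jmath$ over $X_1$ and $\beta'=\kappa\beta\jmath$ over $X_2$.

Over $X_1\cap X_2$, the map $c=\beta\jmath\alpha^{-1}$ satisfies $c^2=1$, by Lemma \ref{real}. Setting $g=c\kappa$, we find
\[\beta\alpha'^{-1}=c\kappa=g,\qquad\beta'\alpha^{-1}=\kappa c=g^{-1}.\]
We identify $\Ec\oplus\Ec$ with $\Fc\oplus\Fc$ by $\alpha'\oplus\alpha$ over $X_1$, and by $\beta\oplus\beta'$ over $X_2$. The gluing isomorphism is then $g\oplus g^{-1}$. It is joined to the identity by the path
\[(g\oplus1)\,R_t\,(1\oplus g^{-1})\,R_t^{-1},\qquad R_t=\begin{pmatrix}\cos t&-\sin t\\ \sin t&\cos t\end{pmatrix},\qquad0\le t\le\frac\pi2 .\]
Hence $\Ec\oplus\Ec\simeq\Fc\oplus\Fc$.

If $x_1,x_2$ are the Chern roots of $\Vc$, those of $\Ec$ are $(j-l)(x_1-x_2)$ for $0\le j,l\le3$. Therefore
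\[\ch_2(\Ec)=\frac12\sum_{j,l=0}^3(j-l)^2(x_1-x_2)^2=20\,(x_1-x_2)^2 ,\]
which gives \eqref{chern}.
\end{proof}

\section{Application to entanglement detection}\label{s:app}

A state is \emph{one-copy undistillable} if its partial transpose has nonnegative expectation in every vector of Schmidt rank at most two. This class contains all PPT states. If $\rho$ belongs to it, then every compression $\rho_V$ to a plane lies in $\PPT$, because all vectors of $\overline V\otimes\C^m$ have Schmidt rank at most two.

We can now state our main theorem.

\begin{theorem}\label{main}
Let $\rho$ be a one-copy undistillable state on $\C^3\otimes\C^4$, for instance a PPT state. Then there is a plane $V\subset\C^3$ such that $\rho_V$ is separable. Consequently,
\[\SN(\rho)\le2 .\]
\end{theorem}

The bound is attained, since this system has entangled PPT states \cite{Hor}.

\subsection{Proof of Theorem \ref{main}}

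Suppose that $\rho_V\notin\SEP$ for every plane $V$. Then the family of Example \ref{ex} consists of entangled PPT states. Its bundle $\Hc$ is trivial, so Theorem \ref{obstruction} gives $c_1(\Vc)^2-4c_2(\Vc)=0$ in $H^4(\C\PP^2;\mathbb Q)$.

On the other hand, $\Vc\oplus\Vc^\perp$ is trivial, and $h=c_1(\Vc^\perp)$ generates the cohomology ring of $\C\PP^2$. The total Chern class of $\Vc$ is thus $(1+h)^{-1}=1-h+h^2$, and
\[c_1(\Vc)^2-4c_2(\Vc)=-3h^2\ne0 .\]
This contradiction shows that some $\rho_V$ is separable. Lemma \ref{compress} then gives $\SN(\rho)\le2$.\qed

\subsection{Consequences for positive maps}

A map is \emph{decomposable} if it is the sum of a completely positive map and a completely copositive map. This holds if and only if its Choi matrix has nonnegative expectation in every PPT state \cite{Sto}. Likewise, a map is $k$-positive if and only if its Choi matrix has nonnegative expectation in every state of Schmidt number at most $k$ \cite{TH,SBL}. Theorem \ref{main} therefore answers the question of \cite{YLT}.

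\begin{corollary}
Every $2$-positive map from $M_3(\C)$ to $M_4(\C)$, or from $M_4(\C)$ to $M_3(\C)$, is decomposable.
\end{corollary}

In particular, no such map can detect the entanglement of a PPT state. Theorem \ref{main} also shows that $\SN(\rho)$ is invariant under partial transposition of a PPT state on $\C^3\otimes\C^4$: both numbers equal one if $\rho$ is separable, and two otherwise. This disproves the $3\times4$ case of \cite[Conjecture 35(ii)]{CYT}.

We also recover Lee's bound \cite{Lee}, under a weaker hypothesis and with more control on the plane.

\begin{corollary}
Let $\rho$ be a one-copy undistillable state on $\C^4\otimes\C^4$. Every three-dimensional subspace of the first factor contains a plane $V$ with $\rho_V$ separable. In particular, $\SN(\rho)\le3$.
\end{corollary}
\begin{proof}
The compression of $\rho$ to such a subspace is either zero or one-copy undistillable. Apply Theorem \ref{main} to it, and then Lemma \ref{compress} to $\rho$.
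\end{proof}

We end with a consequence for compositions. A map is called PPT if its Choi matrix is PPT, and entanglement breaking if its Choi matrix is separable. The following statement was known for $a=b=c=3$ \cite{CMW}, and it fails in large dimensions \cite{OAI}.

\begin{corollary}
Let $a,b,c\le4$, with at most one of them equal to $4$. If $\phi:M_a(\C)\to M_b(\C)$ and $\psi:M_b(\C)\to M_c(\C)$ are PPT, then $\psi\circ\phi$ is entanglement breaking.
\end{corollary}
\begin{proof}
After taking adjoints if necessary, we may assume that $c\le3$. By Theorem \ref{main}, we can write $\phi(X)=\sum_lK_lXK_l^*$ with all $K_l$ of rank at most two. Each map $X\mapsto\psi(K_lXK_l^*)$ factors through the restriction of $\psi$ to $\End(\ran K_l)$. This restriction is entanglement breaking by \eqref{wor}, and hence so is $\psi\circ\phi$.
\end{proof}

\end{document}
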